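\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp bounds for multilinear matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
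We determine the optimal power of the multilinear matrix Muckenhoupt characteristic in the weighted bounds for the tensor product maximal operator, convex body sparse operators, and multilinear Calder\'on--Zygmund operators, for all Lebesgue exponents and all matrix sizes. For the maximal operator the power is the scalar one, which answers a question of Kakaroumpas and Nieraeth. For singular integrals it is the scalar one when the target exponent is at most $1$. Otherwise it can be larger, and it depends on which of the inputs are vector-valued. The power is attained by the multilinear Riesz transform and, unless the tensor product is two-dimensional, by every operator with a non-degenerate kernel. The upper bounds rest on a maximal inequality whose constant does not depend on the matrix weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sharp weighted bounds}
For a weight $w$ on $\R^d$, write $\|f\|_{L^p_w}=\|wf\|_{L^p}$ and
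\[
[w]_p=\sup_Q\langle w\rangle_{p,Q}\langle w^{-1}\rangle_{p',Q},
\]
where $\langle\cdot\rangle_{s,Q}$ is the $L^s$ average over the cube $Q$. The sharp power of $[w]_p$ is $p'$ for the Hardy--Littlewood maximal operator, by Buckley \cite{Bu93}, and $\max\{p,p'\}$ for Calder\'on--Zygmund operators, by Hyt\"onen \cite{Hy12}.

With a matrix weight, the maximal operator keeps the power $p'$ \cite{IM19}, but singular integrals do not keep theirs. Convex body domination gives the power $p+p'-1$, as shown by Nazarov, Petermichl, Treil, and Volberg \cite{NPTV17} for $p=2$ and by Cruz-Uribe, Isralowitz, and Moen \cite{CIM18} in general. For the Hilbert transform this power was proved optimal by Domelevo, Petermichl, Treil, and Volberg \cite{DPTV24} when $p=2$, and by Jiao, Quan, Wu, and Xie \cite{JQWX26} for all $p$. Bu, Yang, and Yuan \cite{BYY26} extended the lower bound to non-degenerate convolution operators, for matrices of size at least $3$, and of size $2$ if the odd part of the kernel is non-degenerate.

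Now let $\vec p=(p_1,\dots,p_m)\in(1,\infty]^m$ and $\frac1p=\sum_j\frac1{p_j}$. For the scalar multilinear classes of \cite{LOPTT09}, the sharp powers for the maximal operator and for singular integrals are
\[
\max_jp_j'\qquad\text{and}\qquad\max\{p,p_1',\dots,p_m'\}.
\]
This is due to Li, Moen, and Sun \cite{LMS14}, with the full range completed in \cite{CR16,LN19,Ni19}.

Kakaroumpas and Nieraeth \cite{KN24} joined the two theories. Let $\vec W=(W_1,\dots,W_m)$ be matrix weights of sizes $\vec n=(n_1,\dots,n_m)$, and put $\mb W=\bigotimes_jW_j$ and $n=\prod_jn_j$. We write $\vec W\in A_{\vec p}$ if
\begin{equation}\label{eq:char}
[\vec W]_{\vec p}:=\sup_Q\Big(\frac1{|Q|}\int_Q\prod_{j=1}^m\big\langle\|W_j(x)W_j^{-1}\|\big\rangle_{p_j',Q}^p\dd x\Big)^{\frac1p}<\infty,
\end{equation}
with the usual modification if $p=\infty$. By \cite[Proposition~4.3]{KN24}, this quantity is comparable to the characteristic defined there through averaging operators. For an operator $S$, let $\|S\|_{\vec W}$ be its norm from $L^{p_1}_{W_1}\times\dots\times L^{p_m}_{W_m}$ to $L^p_{\mb W}$.

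The main theorem of \cite{KN24} says that $A_{\vec p}$ characterizes the boundedness of the tensor product maximal operator $M^{\mc K}$ and, for $p<\infty$, of the tensor extensions $\widetilde T$ of all $m$-linear Calder\'on--Zygmund operators. Its quantitative form \cite[Theorems~B and~C]{KN24} is
\begin{equation}\label{eq:KN}
\|M^{\mc K}\|_{\vec W}\lesssim[\vec W]_{\vec p}^{1+\sum_j(p_j'-1)},\qquad
\|\widetilde T\|_{\vec W}\lesssim[\vec W]_{\vec p}^{\max\{1,p\}+\sum_j(p_j'-1)}.
\end{equation}
The second bound is deduced from the same bound for the convex body sparse operators $A^{\mc K}_{\mc S}$. The authors ask whether the first one can be improved. To our knowledge, \eqref{eq:KN} has remained the best result for $m\ge2$.

\subsection{Main results}
We find the optimal form of both estimates. Set
\[
\alpha:=\max_jp_j',\qquad
\beta:=\max\Big\{p,\ \max_jp_j',\ \max_{j:\,n_j\ge2}(p+p_j'-1)\Big\},
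\]
where the last entry is omitted if $n=1$.

\begin{TheoremLetter}\label{thm:A}
Let $\vec p\in(1,\infty]^m$. Then $\|M^{\mc K}\|_{\vec W}\lesssim_{d,\vec n,\vec p}[\vec W]_{\vec p}^\alpha$ for all $\vec W\in A_{\vec p}$. Moreover,
\[
\sup_{[\vec W]_{\vec p}\le t}\|M^{\mc K}\|_{\vec W}\eqsim_{d,\vec n,\vec p}t^\alpha\qquad(t\ge1).
\]
\end{TheoremLetter}

\begin{TheoremLetter}\label{thm:B}
Let $\vec p\in(1,\infty]^m$ with $p<\infty$, and let $\vec W\in A_{\vec p}$. For every $\eta$-sparse family $\mc S$ and every $m$-linear Calder\'on--Zygmund operator $T$ with a Dini kernel,
\[
\|A^{\mc K}_{\mc S}\|_{\vec W}\lesssim_{d,\vec n,\vec p,\eta}[\vec W]_{\vec p}^\beta,\qquad
\|\widetilde T\|_{\vec W}\lesssim_{d,\vec n,\vec p,T}[\vec W]_{\vec p}^\beta.
\]
\end{TheoremLetter}

To state the converse, write $\mb y=(y_0,\dots,y_m)$ for the variables of a kernel $K$, with $y_0$ the output variable. Let $K_j^-(\mb y)$ be $K(\mb y)$ minus the value of $K$ at the point obtained by exchanging $y_0$ and $y_j$.

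\begin{definition}\label{def:nondeg}
A kernel $K$ is \emph{non-degenerate} if there is a $c>0$ such that every cube $Q$ contains points $y_0,\dots,y_m$ with
\[
\max_{i,k}|y_i-y_k|\ge c\,\ell(Q)\qquad\text{and}\qquad|K(\mb y)|\ge c|Q|^{-m}.
\]
\end{definition}

For $m=1$ this is implied by Hyt\"onen's condition from \cite{Hy21}, which is the one used in \cite{BYY26}.

\begin{TheoremLetter}\label{thm:C}
Let $\vec p\in(1,\infty]^m$ with $p<\infty$, and let $T$ be an $m$-linear Calder\'on--Zygmund operator with a non-degenerate Dini kernel $K$. If $n=2$ and $p>1$, assume also that $K_j^-$ is non-degenerate for the index $j$ with $n_j=2$. Then
\[
\sup_{[\vec W]_{\vec p}\le t}\|\widetilde T\|_{\vec W}\eqsim_{d,\vec n,\vec p,T}t^\beta\qquad(t\ge1).
\]
The multilinear Riesz transform satisfies these hypotheses for every $\vec n$. In particular, for all $d$, $m$, $\vec n$, and $\vec p$, the power $\beta$ in Theorem~\ref{thm:B} is optimal, both for singular integrals and for $\eta$-sparse operators with $\eta\le\frac1{2\cdot3^d}$.
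\end{TheoremLetter}

Both powers in \eqref{eq:KN} are strictly lowered whenever at least two of the $p_j$ are finite. If $p\le1$, then $\beta=\alpha$, so matrix weights obey the scalar bound. If $p>1$, the position of the vector-valued inputs matters. For example, when $\vec p=(2,6)$ the power for $\widetilde T$ in \eqref{eq:KN} is $\frac{27}{10}$, whereas $\beta=\frac52$ for $\vec n=(2,1)$ and $\beta=2$ for $\vec n=(1,2)$.

For $m=1$, Theorem~\ref{thm:C} removes the convolution hypothesis from \cite{BYY26}. When $n=2$, $p>1$, and $K_j^-$ is degenerate, we do not determine the growth for the individual operator $T$. This case is also excluded in \cite{BYY26}.

\subsection{Methods}
The proof of \eqref{eq:KN} uses a reverse H\"older inequality for each $W_j^{-1}$ separately, and so pays for the worst behavior of every weight. These worst cases cannot all occur on the same cube. In the scalar theory one exploits this through the weighted dyadic maximal operator, whose norm does not depend on the weight \cite{Le08,LMS14}. Its direct convex body analogue is unbounded \cite{NPST22}. Theorem~\ref{thm:universal} below gives a substitute in which the weight at the point of evaluation enters only through a least singular value.

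Weight-independent matrix estimates on $L^2$, with the norm outside the average, are due to Culiuc and Treil \cite{CT19} and to Petermichl, Pott, and Reguera \cite{PPR19}. A related Carleson embedding with cube-dependent weights appears in \cite{BBDPW25}.

The lower bounds use triangular weights, for which a matrix weighted estimate contains a two-weight commutator estimate; see \cite{IPT22} for this connection. The closest earlier construction is that of Bu, Yang, and Yuan \cite{BYY26}. They multiply a diagonal weight concentrating on a Cantor set by the exponential of a nilpotent matrix, and our weights have this form too. The new points are that the Cantor set is adapted to the kernel cube by cube, that the two concentration rates correspond to the non-dual exponents $p$ and $p_j'$, and that a second tensor factor can replace a third matrix dimension.

\subsection{Organization}
Section~\ref{sec:prelim} collects definitions and known tools. Section~\ref{sec:universal} proves the weight-independent maximal inequality. The upper bounds are in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C}.

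\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Cubes have sides parallel to the axes, and $\langle f\rangle_Q$ is the mean of $f$ over $Q$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. A matrix weight is a measurable function whose values are a.e.\ positive definite complex matrices, and $\|f\|_{L^p_W}=\||Wf|\|_{L^p}$. We use freely that $\|AB\|=\|BA\|$ for Hermitian $A,B$, and that $\|\bigotimes_jA_j\|=\prod_j\|A_j\|$. Freezing a suitable $x$ in \eqref{eq:char} shows that $\|W_j^{-1}\|\in L^{p_j'}_{\rm loc}$ if $\vec W\in A_{\vec p}$.

For a set $S$ of vectors, $\mc K(S)$ is the smallest closed convex set that contains $S$ and is invariant under unimodular scalars, and $|S|=\sup_{u\in S}|u|$. If $F_j$ takes such convex sets in $\C^{n_j}$ as values, $\langle F_j\rangle_Q$ is the set of averages of its measurable selections. The operators of \cite{KN24} are
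\[
M^{\mc K}\vec F(x)=\mc K\Big(\bigcup_{Q\ni x}\bigotimes_{j=1}^m\langle F_j\rangle_Q\Big),\qquad
A^{\mc K}_{\mc S}\vec F=\sum_{Q\in\mc S}\mc K\Big(\bigotimes_{j=1}^m\langle F_j\rangle_Q\Big)\ind_Q.
\]

\subsection{Reducing operators}
Let $V$ be a matrix weight, let $1\le s<\infty$, and let $\mu\ne0$ be an absolutely continuous measure with $\|V\|\in L^s(\mu)$. Apply John's ellipsoid theorem to the norm $u\mapsto\||Vu|\|_{L^s(\mu)}$, and compare the norm of a matrix with the norms of its columns. This gives a positive definite matrix $A$ such that
\begin{equation}\label{eq:reducing}
\big\|\|VB\|\big\|_{L^s(\mu)}\eqsim\|AB\|\qquad\text{for all square matrices }B,
\end{equation}
with constants depending only on the matrix size; see \cite{Go03}. We call $A$ a \emph{reducing operator} of $V$ in $L^s(\mu)$.

\subsection{Sparse families}
A family $\mc S$ of cubes is \emph{$\eta$-sparse} if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\mc S$, with $|E_Q|\ge\eta|Q|$.

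There are $3^d$ dyadic grids such that each cube $Q$ lies in a cube $R(Q)$ from one of them with $|R(Q)|\le6^d|Q|$; see \cite{LN19}. If $\mc S$ is $\eta$-sparse, the cubes $R(Q)$, $Q\in\mc S$, form a $6^{-d}\eta$-sparse family, and each arises from at most $6^d/\eta$ cubes of $\mc S$.

\subsection{Multilinear Calder\'on--Zygmund operators}
Let $\omega$ be an increasing, continuous, doubling function with $\omega(0)=0$ and $\int_0^1\omega(s)\frac{\mathrm ds}s<\infty$. Put $D(\mb y)=\sum_{i,k}|y_i-y_k|$. A \emph{Dini kernel} is a function on $\{D>0\}$ with
\[
|K(\mb y)|\le\frac{C_K}{D(\mb y)^{md}},\qquad
|K(\mb y)-K(\mb y')|\le\frac{C_K}{D(\mb y)^{md}}\,\omega\Big(\frac{|y_i-y_i'|}{D(\mb y)}\Big)
\]
whenever $\mb y'$ differs from $\mb y$ only in one variable $y_i$ and $|y_i-y_i'|\le\frac12\max_k|y_i-y_k|$. This class is invariant under permutations of the $m+1$ variables, so it contains $K_j^-$.

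An $m$-linear Calder\'on--Zygmund operator $T$ is bounded on some product of Lebesgue spaces in the H\"older scaling, and is represented by such a kernel off the common support of its arguments. Its extension $\widetilde T$ is determined by
\[
\widetilde T(f_1u_1,\dots,f_mu_m)=T(\vec f)\bigotimes_ju_j
\]
for scalar functions $f_j$ and vectors $u_j\in\C^{n_j}$. The norm $\|\widetilde T\|_{\vec W}$ is taken over compactly supported inputs. We use the following convex body domination.

\begin{theorem}[{\cite[Theorem~C]{KN24}}]\label{thm:cbd}
There is a constant $C_T$ with the following property. If $f_j\in L^1(\R^d;\C^{n_j})$ are supported in a cube $Q_0$, then there is a $\frac1{2\cdot3^d}$-sparse family $\mc S$ such that
\[
\widetilde T\vec f(x)\in C_TA^{\mc K}_{\mc S}\big(\mc K(f_1),\dots,\mc K(f_m)\big)(x)\qquad\text{for a.e. }x\in Q_0.
\]
\end{theorem}

\section{A weight-independent maximal inequality}\label{sec:universal}

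Let $1<q\le\infty$, and let $V$ be a matrix weight with $\|V\|\in L^{q'}_{\rm loc}$. Let $A_Q$ be a reducing operator of $V$ in $L^{q'}(Q,\frac{\mathrm dx}{|Q|})$, and set
\begin{equation}\label{eq:ab}
a_Q(x)=\|A_QV(x)^{-1}\|,\qquad b_Q(x)=\|V(x)A_Q^{-1}\|.
\end{equation}
Thus $1/a_Q$ and $b_Q$ are the least and the largest singular value of $VA_Q^{-1}$. We have
\begin{equation}\label{eq:abfacts}
\langle b_Q\rangle_{q',Q}\eqsim1,\qquad a_Qb_Q\ge1,\qquad a_Qb_Q=1\ \text{ if $V$ has size one}.
\end{equation}
For a dyadic grid $\mc D$ and $h\ge0$, define
\[
\mc N_Vh(x)=\sup_{Q\in\mc D}a_Q(x)^{1-q'}\langle b_Qh\rangle_Q\ind_Q(x).
\]
If $V$ is scalar and $\sigma=V^{q'}$, this is comparable to $\sigma^{1/q}M^{\mc D}_\sigma(\sigma^{-1/q}h)$, where $M^{\mc D}_\sigma$ is the dyadic maximal operator of the measure $\sigma\dd x$.

\begin{theorem}\label{thm:universal}
We have $\|\mc N_Vh\|_{L^q}\le C\|h\|_{L^q}$, where $C$ depends only on $q$ and the size of $V$.
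\end{theorem}

\begin{proof}
For $q=\infty$ this follows from \eqref{eq:abfacts}, so let $q<\infty$. By monotone convergence we may restrict the supremum to a finite family $\mc F\subseteq\mc D$. Partition $\bigcup\mc F$ into measurable sets $E_Q\subseteq Q$ such that the supremum is attained at $Q$ on $E_Q$. Since $q(q'-1)=q'$, we have to estimate
\begin{equation}\label{eq:lin}
\sum_{Q\in\mc F}c_Q|Q|\langle b_Qh\rangle_Q^q,\qquad c_Q:=\frac1{|Q|}\int_{E_Q}a_Q^{-q'}\dd x.
\end{equation}

Fix $R\in\mc F$ and let $\sigma=b_R^{q'}$. By \eqref{eq:reducing}, for every $Q$ and a.e.\ $x$,
\[
\langle\sigma\rangle_Q\le C_0\|A_QA_R^{-1}\|^{q'}\le C_0a_Q(x)^{q'}\sigma(x).
\]
Multiplying by $a_Q(x)^{-q'}$ and integrating over $E_Q$ gives $c_Q\sigma(Q)\le C_0\sigma(E_Q)$. As the sets $E_Q$ are disjoint,
\begin{equation}\label{eq:carleson}
\sum_{Q\in\mc F,\,Q\subseteq P}c_Q\sigma(Q)\le C_0\sigma(P)\qquad(P\in\mc D).
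\end{equation}

Let $S_R=\sum_{Q\in\mc F,\,Q\subseteq R}c_Q\ind_Q$. Expanding the $k$-th power and applying \eqref{eq:carleson} $k$ times, we obtain
\[
\int_RS_R^k\,\sigma\dd x\le k!\sum_{R\supseteq Q_1\supseteq\dots\supseteq Q_k}c_{Q_1}\cdots c_{Q_k}\sigma(Q_k)\le k!\,C_0^k\sigma(R).
\]
Since $\sigma(R)\eqsim|R|$, it follows that $\langle b_R^{q'}(1+S_R)^{2q'/q}\rangle_R\lesssim1$. H\"older's inequality now gives
\[
\langle b_Rh\rangle_R^q\lesssim\big\langle h^q(1+S_R)^{-2}\big\rangle_R.
\]
Hence the sum in \eqref{eq:lin} is at most a constant times
\[
\int_{\R^d}h(y)^q\sum_{R\in\mc F,\,R\ni y}\frac{c_R}{(1+S_R(y))^2}\dd y.
\]
If $R_1\subsetneq R_2\subsetneq\cdots$ are the cubes of $\mc F$ containing $y$, then $S_{R_i}(y)=c_{R_1}+\dots+c_{R_i}$. The inner sum is therefore at most $\int_0^\infty(1+s)^{-2}\dd s=1$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section $\vec W\in A_{\vec p}$ is fixed and $[\vec W]=[\vec W]_{\vec p}$. Implicit constants depend only on $d$, $\vec n$, $\vec p$, and the sparseness parameter $\eta$. For $0\le h_j\in L^{p_j}$ put
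\[
\Phi_Q(x)=\ind_Q(x)\prod_{j=1}^m\big\langle\|W_j(x)W_j^{-1}\|h_j\big\rangle_Q.
\]
A norm has the same supremum on $S$ as on $\mc K(S)$. Thus, with $h_j=|W_jF_j|$,
\begin{equation}\label{eq:positive}
|\mb WM^{\mc K}\vec F|\le\sup_Q\Phi_Q,\qquad|\mb WA^{\mc K}_{\mc S}\vec F|\le\sum_{Q\in\mc S}\Phi_Q.
\end{equation}
Since $\Phi_Q\le6^{dm}\Phi_{R(Q)}$, monotone convergence reduces the estimation of both right-hand sides to finite families in a single dyadic grid $\mc D$.

\subsection{Estimates on one cube}
Let $p<\infty$. For $1\le j\le m$ set $(V_j,q_j)=(W_j^{-1},p_j)$. Let $A_{j,Q}$, $a_{j,Q}$, $b_{j,Q}$, and $\mc N_j$ be the objects of Section~\ref{sec:universal} for this pair. By \eqref{eq:reducing} we have $\langle\|W_j(x)W_j^{-1}\|\rangle_{p_j',Q}\eqsim a_{j,Q}(x)$. Hence, with $\mb A_Q=\bigotimes_{j=1}^mA_{j,Q}$,
\begin{equation}\label{eq:proda}
\prod_{j=1}^ma_{j,Q}=\|\mb W\mb A_Q\|,\qquad\Big\langle\prod_{j=1}^ma_{j,Q}\Big\rangle_{p,Q}\lesssim[\vec W].
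\end{equation}

If $p>1$, this shows that $\|\mb W\|\in L^p_{\rm loc}$. We then add the index $j=0$, with $(V_0,q_0)=(\mb W,p')$ and a function $0\le h_0\in L^{p'}$. By \eqref{eq:reducing} and \eqref{eq:proda} we have $\|A_{0,Q}\mb A_Q\|\lesssim[\vec W]$. Writing
\[
\mb W\mb A_Q=(\mb WA_{0,Q}^{-1})(A_{0,Q}\mb A_Q),\qquad A_{0,Q}\mb W^{-1}=(A_{0,Q}\mb A_Q)(\mb A_Q^{-1}\mb W^{-1}),
\]
we get the pointwise estimates
\begin{equation}\label{eq:cross}
\prod_{j=1}^ma_{j,Q}\lesssim[\vec W]\,b_{0,Q},\qquad a_{0,Q}\lesssim[\vec W]\prod_{j=1}^mb_{j,Q}.
\end{equation}

Put $X_{j,Q}=\langle b_{j,Q}h_j\rangle_Q$. Since $\|W_j(x)W_j(y)^{-1}\|\le a_{j,Q}(x)b_{j,Q}(y)$, and by the definition of $\mc N_j$, we have for $x\in Q\in\mc D$
\begin{equation}\label{eq:X}
\Phi_Q(x)\le\prod_{j=1}^ma_{j,Q}(x)X_{j,Q},\qquad X_{j,Q}\le a_{j,Q}(x)^{q_j'-1}\mc N_jh_j(x).
\end{equation}

\begin{lemma}\label{lem:good}
Let $p<\infty$ and let $\mc S\subseteq\mc D$ be $\eta$-sparse. There are pairwise disjoint sets $G_Q\subseteq Q$, $Q\in\mc S$, with $|G_Q|\ge\frac\eta2|Q|$, on which
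\begin{equation}\label{eq:good1}
\prod_{j=1}^ma_{j,Q}^{p_j'-1}\lesssim[\vec W]^{\alpha-1}
\end{equation}
and, if $p>1$,
\begin{equation}\label{eq:good2}
a_{0,Q}^{p-1}\prod_{j=1}^ma_{j,Q}^{p_j'-1}\lesssim[\vec W]^{\beta-1}.
\end{equation}
\end{lemma}

\begin{proof}
We drop $Q$ from the subscripts of $a$ and $b$. Let $G_Q$ be the part of $E_Q$ on which $b_j\le C$ for $1\le j\le m$ and $\prod_{j=1}^ma_j\le C[\vec W]$. By \eqref{eq:abfacts}, \eqref{eq:proda}, and Chebyshev's inequality, $|G_Q|\ge\frac\eta2|Q|$ if $C$ is large. On $G_Q$ we have $a_j\ge1/C$ for $j\ge1$. Therefore
\[
\prod_{j=1}^ma_j^{p_j'-1}\lesssim\Big(\prod_{j=1}^ma_j\Big)^{\alpha-1}\lesssim[\vec W]^{\alpha-1}.
\]

Now let $p>1$. Define
\[
r=\prod_{j:\,n_j\ge2}a_j,\quad s=\prod_{j:\,n_j=1}a_j,\quad
\mu=\max_{j:\,n_j\ge2}(p_j'-1),\quad\nu=\max_{j:\,n_j=1}(p_j'-1),
\]
where $1\le j\le m$, empty products are $1$, and empty maxima are $0$. On $G_Q$ we have $r,s\gtrsim1$ and $r\lesssim[\vec W]/s$. Moreover, $b_j=1/a_j$ when $n_j=1$, and $b_j\le C$ otherwise. So \eqref{eq:cross} gives $a_0\lesssim[\vec W]/s$. The left-hand side of \eqref{eq:good2} is thus at most a constant times
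\[
\Big(\frac{[\vec W]}s\Big)^{p-1+\mu}s^\nu\lesssim[\vec W]^{\max\{p-1+\mu,\,\nu\}},
\]
where we used $1\lesssim s\lesssim[\vec W]$. For $p>1$ we have $\max\{p+\mu,1+\nu\}=\beta$.
\end{proof}

\begin{proposition}\label{prop:ellp}
Let $p<\infty$ and let $\mc S\subseteq\mc D$ be $\eta$-sparse. Then
\[
\Big(\sum_{Q\in\mc S}\int\Phi_Q^p\dd x\Big)^{\frac1p}\lesssim[\vec W]^\alpha\prod_{j=1}^m\|h_j\|_{L^{p_j}}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:X}, \eqref{eq:proda}, and \eqref{eq:good1},
\[
\int\Phi_Q^p\dd x\lesssim[\vec W]^p|G_Q|\prod_{j=1}^mX_{j,Q}^p\lesssim[\vec W]^{p\alpha}\int_{G_Q}\prod_{j=1}^m(\mc N_jh_j)^p\dd x.
\]
Sum over the disjoint sets $G_Q$, and apply H\"older's inequality and Theorem~\ref{thm:universal}.
\end{proof}

\subsection{The tensor product maximal operator}

\begin{theorem}\label{thm:max}
For $\vec p\in(1,\infty]^m$ we have $\|\sup_Q\Phi_Q\|_{L^p}\lesssim[\vec W]^\alpha\prod_{j=1}^m\|h_j\|_{L^{p_j}}$.
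\end{theorem}

The stopping argument below is a variant of the one in \cite[Section~5.3]{KN24}.

\begin{proof}
It suffices to take the supremum over a finite family $\mc F\subseteq\mc D$. If $p=\infty$, then $\alpha=1$, and $\Phi_Q\le[\vec W]\prod_j\|h_j\|_{L^\infty}$ a.e.\ by \eqref{eq:char}.

Let $p<\infty$. Discard the cubes on which some $h_j$ vanishes a.e., since $\Phi_Q=0$ for these. Put $\rho_{j,Q}(B)=\langle\|W_j^{-1}B\|h_j\rangle_Q$, so that $\Phi_Q(x)=\prod_j\rho_{j,Q}(W_j(x))$ on $Q$. By \eqref{eq:reducing} there are positive definite $C_{j,Q}$ with $\rho_{j,Q}(B)\eqsim\|C_{j,Q}B\|$.

Select the maximal cubes of $\mc F$. Whenever $R$ has been selected, select the maximal cubes $Q\in\mc F$ with $Q\subsetneq R$ and
\[
\sum_{j=1}^m\rho_{j,Q}(C_{j,R}^{-1})>L.
\]
Their total measure is at most $L^{-1}|R|\sum_j\rho_{j,R}(C_{j,R}^{-1})$, which is at most $|R|/2$ for a large constant $L$. So the family $\mc S$ of selected cubes is $\frac12$-sparse.

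Let $Q\in\mc F\setminus\mc S$, and let $R$ be the smallest selected cube containing it. Then
\[
\rho_{j,Q}(B)\le\rho_{j,Q}(C_{j,R}^{-1})\|C_{j,R}B\|\lesssim\rho_{j,R}(B),
\]
and so $\Phi_Q\lesssim\Phi_R$. Hence $\max_{Q\in\mc F}\Phi_Q^p\lesssim\sum_{R\in\mc S}\Phi_R^p$, and Proposition~\ref{prop:ellp} applies.
\end{proof}

\subsection{Sparse operators}

\begin{theorem}\label{thm:sparse}
If $p<\infty$ and $\mc S$ is $\eta$-sparse, then
\[
\Big\|\sum_{Q\in\mc S}\Phi_Q\Big\|_{L^p}\lesssim[\vec W]^\beta\prod_{j=1}^m\|h_j\|_{L^{p_j}}.
\]
\end{theorem}

\begin{proof}
We may assume that $\mc S\subseteq\mc D$. If $p\le1$, then $\beta=\alpha$ and $(\sum\Phi_Q)^p\le\sum\Phi_Q^p$, so Proposition~\ref{prop:ellp} gives the result.

Let $p>1$ and $0\le h_0\in L^{p'}$. By \eqref{eq:X}, the first estimate in \eqref{eq:cross}, and \eqref{eq:good2},
\[
\int\Phi_Qh_0\dd x\lesssim[\vec W]\,|Q|\prod_{j=0}^mX_{j,Q}\lesssim[\vec W]^\beta\int_{G_Q}\prod_{j=0}^m\mc N_jh_j\dd x.
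\]
Sum over $Q$ and use $\sum_{j=0}^m\frac1{q_j}=1$. H\"older's inequality, Theorem~\ref{thm:universal}, and duality complete the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The constructions use a small parameter $\delta$ and large parameters $t$ and $N$. Constants written as $C$ or $O(\cdot)$ may depend on $d$, $\vec p$, and the kernel, but not on these three parameters. Constants in $\lesssim$ may also depend on $\delta$, which is eventually fixed.

\subsection{A tree adapted to the kernel}

\begin{lemma}\label{lem:config}
Let $K^\sharp$ be a non-degenerate Dini kernel. There are $\tau,c_0\in(0,1)$ with the following property. Every cube $Q$ contains cubes $P_{Q,0},\dots,P_{Q,m}$ of side $\tau\ell(Q)$, at mutual distances at least $\tau\ell(Q)$, such that for some $\zeta_Q\in\C$ with $|\zeta_Q|=1$,
\begin{equation}\label{eq:config}
\re(\zeta_QK^\sharp)\ge c_0|Q|^{-m}\qquad\text{on }P_{Q,0}\times\dots\times P_{Q,m}.
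\end{equation}
\end{lemma}

\begin{proof}
Apply Definition~\ref{def:nondeg} to the concentric cube $\frac12Q$ to get a point $\mb y^*$. Let $U_i$ be the cube with center $y_i^*$ and side $\rho\ell(Q)$. Using the smoothness condition one variable at a time, we find a $\rho\in(0,\frac14)$, independent of $Q$, such that
\[
|K^\sharp-K^\sharp(\mb y^*)|\le\tfrac12|K^\sharp(\mb y^*)|\qquad\text{on }U_0\times\dots\times U_m.
\]
If $\tau$ is small in terms of $\rho$, $d$, and $m$, we can choose the cubes $P_{Q,i}\subseteq U_i$ one after another with the required separation. Indeed, each earlier choice excludes only a set of measure $O(\tau^d|Q|)$ for the next center. Choose $\zeta_Q$ so that $\zeta_QK^\sharp(\mb y^*)>0$.
\end{proof}

Fix $K^\sharp$, a set $J\subseteq\{0,\dots,m\}$ with one or two elements, and $0<\delta\le\tau/4$. The \emph{children} of a cube $Q$ are the cubes $Q^i$, $i\in J$, where $Q^i$ is concentric with $P_{Q,i}$ and has side $\delta\ell(Q)$. For $0\le i\le m$, let $B_{Q,i}$ be a corner subcube of $P_{Q,i}$ of side $\tau\ell(Q)/4$. Thus $|B_{Q,i}|=\kappa|Q|$ with $\kappa=(\tau/4)^d$. The cubes $B_{Q,i}$ and the children of $Q$ are at mutual distances at least $\tau\ell(Q)/8$. The children are also at least this far from the complement of $Q$.

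Let $\mc T_0$ consist of the unit cube, and let $\mc T_{k+1}$ consist of the children of the cubes in $\mc T_k$. Put
\[
\lambda=(\#J\cdot\delta^d)^{-1}\ge2.
\]
For $Q\in\mc T_k$, the cubes of $\mc T_{k+l}$ inside $Q$ have total measure $\lambda^{-l}|Q|$.

Define $\Lambda(x)=\lambda^k$ if $k$ is the last generation containing $x$, and $\Lambda=1$ off the unit cube. On the null set of points lying in all generations, put $\Lambda=\infty$. For any cube $R$, let $\Lambda_R=\min_R\Lambda$. For $Q\in\mc T_k$ we have $\Lambda=\Lambda_Q=\lambda^k$ on each $B_{Q,i}$, and
\begin{equation}\label{eq:generation}
\sum_{Q\in\mc T_k}|Q|\Lambda_Q=1.
\end{equation}

\begin{lemma}\label{lem:A1}
Let $R$ be a cube with $\Lambda_R=\lambda^k$. If $k\ge1$, then $R$ lies in a cube of $\mc T_k$. Moreover,
\[
\big\langle(\Lambda/\Lambda_R)^{1-\varepsilon}\big\rangle_R\lesssim\varepsilon^{-1}\qquad(0<\varepsilon\le1).
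\]
\end{lemma}

\begin{proof}
The first claim holds because $R$ is connected and the cubes of $\mc T_k$ are separated. So in all cases $R$ meets at most one cube of $\mc T_k$.

If $R$ meets no cube of $\mc T_{k+2}$, then $\Lambda\le\lambda\Lambda_R$ on $R$. Otherwise $R$ meets such a cube and also the complement of its parent, so $|R|\gtrsim\delta^{kd}$. In that case
\[
\int_R(\Lambda/\Lambda_R)^{1-\varepsilon}\dd x\le|R|+\delta^{kd}\sum_{l\ge1}\lambda^{-l\varepsilon}\lesssim\varepsilon^{-1}|R|.\qedhere
\]
\end{proof}

The test functions will be supported on the sets
\[
B_i=\bigcup_{k<2N}\bigcup_{Q\in\mc T_k}B_{Q,i},\qquad 0\le i\le m,
\]
which are at positive distance from each other. By \eqref{eq:generation},
\begin{equation}\label{eq:norms}
\|\Lambda^{1/q}\ind_{B_i}\|_{L^q}=(2N\kappa)^{1/q}\qquad(0<q\le\infty).
\end{equation}
For $0\le\theta<1$ and $Q\in\mc T_k$ with $k<2N$, we have
\begin{equation}\label{eq:mass}
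\int_Q\Lambda^\theta\ind_{B_i}\dd x=\kappa|Q|\Lambda_Q^\theta Z_k(\theta),\qquad Z_k(\theta):=\sum_{l=0}^{2N-k-1}\lambda^{-l(1-\theta)}.
\end{equation}
A proportion $1/Z_k(\theta)$ of this integral comes from $B_{Q,i}$, and the rest is divided equally among the children. For $k<N$,
\begin{equation}\label{eq:Z}
0\le1-\frac1{Z_k(\theta)}\le\lambda^{-(1-\theta)},\qquad Z_0(\theta)\le2Z_k(\theta),
\end{equation}
and, by keeping only the terms with $l\le1/\varepsilon$,
\begin{equation}\label{eq:Zlarge}
Z_k(\theta)\ge(\lambda\varepsilon)^{-1}\qquad\text{if }1-\theta\le\varepsilon\text{ and }N\ge1/\varepsilon.
\end{equation}

Finally, let $\Omega_Q$ be the set of $\mb y\in B_0\times\dots\times B_m$ for which $Q$ is the smallest cube of the tree containing all the $y_i$. These sets partition $B_0\times\dots\times B_m$. If $\mb y\in\Omega_Q$, then each $y_i$ lies in $B_{Q,i}$ or in a child of $Q$, and they do not all lie in one child. Two of them are therefore at distance at least $\tau\ell(Q)/8$. So every Dini kernel $K$ satisfies
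\begin{equation}\label{eq:size}
|K|\le C|Q|^{-m}\qquad\text{on }\Omega_Q.
\end{equation}

\subsection{Scalar weights}
The scalar lower bounds for the maximal operator and for Riesz transforms go back to \cite{LMS14}. We need them for a general non-degenerate kernel.

\begin{proposition}\label{prop:scalar}
Let $K$ be a non-degenerate Dini kernel, and let $\vec p\in(1,\infty]^m$. Build the tree with $K^\sharp=K$, $J=\{1\}$, and $\delta$ sufficiently small. For $t\ge2$, put
\[
\varepsilon=t^{-p_1'},\quad N=\lceil1/\varepsilon\rceil,\quad v=\Lambda^{-(1-\varepsilon)/p_1'},\quad h_i=\Lambda^{1/p_i}\ind_{B_i}.
\]
Let $f_1=h_1/v$ and $f_i=h_i$ for $i\ge2$. Then each of the functions
\[
F(x)=\int K(x,\vec y)\prod_{i=1}^mf_i(y_i)\dd\vec y,\qquad F(x)=\sup_{Q\ni x}\prod_{i=1}^m\langle f_i\rangle_Q
\]
satisfies $\|\ind_{B_0}vF\|_{L^p}\gtrsim t^{p_1'}\prod_{i=1}^m\|h_i\|_{L^{p_i}}$.
\end{proposition}

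\begin{proof}
We have $f_i=\Lambda^{\theta_i}\ind_{B_i}$, with $\theta_1=1-\varepsilon/p_1'$ and $\theta_i=1/p_i$ for $i\ge2$. The sum $\theta=\sum_{i=1}^m\theta_i$ satisfies $\theta\ge\frac12$ and $v\Lambda^\theta=\Lambda^{1/p}$. By \eqref{eq:mass}, for $R\in\mc T_l$,
\[
H_R:=\prod_{i=1}^m\langle f_i\rangle_R=\kappa^m\Lambda_R^\theta\prod_{i=1}^mZ_l(\theta_i).
\]
Let $Q\in\mc T_k$ with $k<N$, and let $x\in B_{Q,0}$. By \eqref{eq:Zlarge}, $H_Q\gtrsim\varepsilon^{-1}\Lambda_Q^\theta$. We claim that $|F(x)|\gtrsim H_Q$. This is clear for the second function.

For the first function, split the integral according to the cube $R\supseteq Q$ for which $(x,\vec y)\in\Omega_R$. By \eqref{eq:size} and \eqref{eq:Z}, the strict ancestors of $Q$ contribute at most
\[
C\sum_{R\supsetneq Q}H_R\le CH_Q\sum_{l\ge1}\lambda^{-l\theta}\le C\lambda^{-1/2}H_Q.
\]
The term $R=Q$ is the integral over $\vec y\in Q^m$. Here $x\in P_{Q,0}$ and $y_1\in P_{Q,1}$ on the support of the integrand. By \eqref{eq:Z}, we also have $y_i\in P_{Q,i}$ for all $i\ge2$, except on a set carrying a proportion at most $\sum_{i\ge2}\lambda^{-1/p_i'}$ of the mass of $\prod_if_i(y_i)$. Thus \eqref{eq:config} and \eqref{eq:size} give
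\[
\re(\zeta_QF(x))\ge\Big(c_0-C\lambda^{-1/2}-C\sum_{i\ge2}\lambda^{-1/p_i'}\Big)H_Q.
\]
This proves the claim if $\delta$ is small.

Hence $v|F|\gtrsim\varepsilon^{-1}\Lambda^{1/p}$ on all the cubes $B_{Q,0}$ of generation less than $N$. By \eqref{eq:generation}, $\|\ind_{B_0}vF\|_{L^p}\gtrsim\varepsilon^{-1}N^{1/p}$. The result follows from \eqref{eq:norms}.
\end{proof}

\begin{corollary}\label{cor:scalar}
Let $T$ be a Calder\'on--Zygmund operator with a non-degenerate Dini kernel. Let $t\ge2$, and let $\vec n$ be arbitrary.
\begin{enumerate}
\item[(a)] For each $j$ there is a $\vec W$ with $[\vec W]_{\vec p}\lesssim t$, $\|M^{\mc K}\|_{\vec W}\gtrsim t^{p_j'}$, and $\|\widetilde T\|_{\vec W}\gtrsim t^{p_j'}$.
\item[(b)] If $1<p<\infty$, there is a $\vec W$ with $[\vec W]_{\vec p}\lesssim t$ and $\|\widetilde T\|_{\vec W}\gtrsim t^p$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both parts we take $W_i=w_i\,\mathrm{Id}$ and test on scalar multiples of fixed unit vectors.

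For (a), relabel so that $j=1$, and take $\vec w=(v,1,\dots,1)$. For $x,y$ in a cube $R$ we have $v(x)/v(y)\le(\Lambda(y)/\Lambda_R)^{(1-\varepsilon)/p_1'}$. So Lemma~\ref{lem:A1} gives $[\vec W]_{\vec p}\lesssim t$, and Proposition~\ref{prop:scalar} gives the lower bounds.

For (b), apply Proposition~\ref{prop:scalar} to the kernel with $y_0$ and $y_1$ exchanged and to the exponents $(p',p_2,\dots,p_m)$. The corresponding target exponent is $p_1'$. With $\varepsilon=t^{-p}$ and $v=\Lambda^{-(1-\varepsilon)/p}$, we obtain bounded functions $g,f_2,\dots,f_m$ such that
\[
F(y_1)=\int K(\mb y)g(y_0)\prod_{i\ge2}f_i(y_i)\dd y_0\dd y_2\cdots\dd y_m
\]
satisfies $\|\ind_{B_0}vF\|_{L^{p_1'}}\gtrsim t^p\|vg\|_{L^{p'}}\prod_{i\ge2}\|f_i\|_{L^{p_i}}$.

Choose a bounded $f_1$ supported in $B_0$ with $\|f_1/v\|_{L^{p_1}}=1$ and $\int f_1F=\|\ind_{B_0}vF\|_{L^{p_1'}}$. Since $\int f_1F=\int T(\vec f)g$, H\"older's inequality gives the lower bound for $\vec w=(1/v,1,\dots,1)$. Finally, $w_1(x)/w_1(y)\le(\Lambda(x)/\Lambda_R)^{(1-\varepsilon)/p}$ on $R$, so $[\vec W]_{\vec p}\lesssim t$ by Lemma~\ref{lem:A1}.
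\end{proof}

\subsection{Matrix weights}

\begin{theorem}\label{thm:matrix}
Let $1<p<\infty$, and let $T$ be a Calder\'on--Zygmund operator with Dini kernel $K$. Suppose that one of the following holds:
\begin{enumerate}
\item[(I)] $n_1\ge2$ and $K_1^-$ is non-degenerate;
\item[(II)] $n_1\ge3$ and $K$ is non-degenerate;
\item[(III)] $m\ge2$, $n_1\ge2$, $n_2\ge2$, and $K$ is non-degenerate.
\end{enumerate}
Then for every sufficiently large $t$ there is a $\vec W$ with $[\vec W]_{\vec p}\lesssim t$ and $\|\widetilde T\|_{\vec W}\gtrsim t^{p+p_1'-1}$.
\end{theorem}

\begin{proof}
Build the tree with $J=\{0,1\}$, using $K^\sharp=K_1^-$ in case (I) and $K^\sharp=K$ otherwise. For $t\ge2$ set
\[
\varepsilon_0=t^{-p},\quad\varepsilon_1=t^{-p_1'},\quad
\gamma_0=\frac{1-\varepsilon_0}p,\quad\gamma_1=\frac{1-\varepsilon_1}{p_1'},\quad\gamma=\gamma_0+\gamma_1.
\]
Put $u=\Lambda^{\gamma_0}$ and $v=\Lambda^{-\gamma_1}$, and fix an integer $N\ge\max\{\varepsilon_0^{-1},\varepsilon_1^{-1}\}$.

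\medskip
\emph{Step 1: The weights.}
Let $s_0=\frac1{4p}$. For $s\ge s_0$ and unimodular coefficients $c=(c_Q)$, define
\[
\Psi_{s,c}=\sum_{k<N}\sum_{Q\in\mc T_k}c_Q\Lambda_Q^{-s}\ind_{Q^0}.
\]
On a cube $Q\in\mc T_k$, the terms of earlier generations are constant. Thus $\Psi_{s,c}$ is constant on $Q$ if $k\ge N$. If $k<N$ and $x,y\in Q$, then
\begin{equation}\label{eq:jump}
\Psi_{s,c}(x)-\Psi_{s,c}(y)=\Lambda_Q^{-s}\Big(c_Q\big(\ind_{Q^0}(x)-\ind_{Q^0}(y)\big)+O(\lambda^{-s_0})\Big).
\end{equation}
Also $|\Psi_{s,c}|\le C$ everywhere. By the first part of Lemma~\ref{lem:A1}, for every cube $R$,
\begin{equation}\label{eq:osc}
|\Psi_{s,c}(x)-\Psi_{s,c}(y)|\le C\Lambda_R^{-s}\qquad(x,y\in R).
\end{equation}

Let $\Sigma_l$ be the $l\times l$ matrix with ones on the superdiagonal and zeros elsewhere. Let $\sqrt\zeta$ denote any choice of square roots of the numbers $\zeta_Q$. In the three cases, define
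\begin{align*}
\text{(I)}\quad&L_1=\diag(u,v)\,e^{\psi\Sigma_2},&&\psi=t^{-1}\Psi_{\gamma,\zeta};\\
\text{(II)}\quad&L_1=\diag(u,\sqrt{uv},v)\,e^{\varphi\Sigma_3+\psi\Sigma_3^2},&&\psi=\tfrac12t^{-1}\Psi_{\gamma,\zeta},\quad\varphi=t^{-1/2}\Psi_{\gamma/2,\sqrt\zeta};\\
\text{(III)}\quad&L_1=\diag(\sqrt u,v)\,e^{\psi\Sigma_2},&&\psi=t^{-1}\Psi_{\gamma-\gamma_0/2,\zeta},\\
&L_2=\diag(\sqrt u,1)\,e^{\varphi\Sigma_2},&&\varphi=\Psi_{\gamma_0/2,1}.
\end{align*}
All exponents $s$ used here are at least $\gamma_0/2\ge s_0$. Every remaining $L_j$ is the $1\times1$ matrix $1$.

Let $l_j$ be the size of $L_j$. Extend $L_j$ to size $n_j$ by a direct sum with an identity matrix, and put $W_j=(L_j^*L_j)^{1/2}$. By the polar decomposition, we may replace $W_j$ by $L_j$ in all weighted norms and in \eqref{eq:char}.

\medskip
\emph{Step 2: The characteristic.}
Fix a cube $R$, and for $x,y\in R$ write
\[
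\xi=(\Lambda(x)/\Lambda_R)^{\gamma_0}\ge1,\qquad\chi=(\Lambda(y)/\Lambda_R)^{\gamma_1}\ge1.
\]
Then
\[
u(x)=\Lambda_R^{\gamma_0}\xi,\quad v(x)\le\Lambda_R^{-\gamma_1},\quad u(y)^{-1}\le\Lambda_R^{-\gamma_0},\quad v(y)^{-1}=\Lambda_R^{\gamma_1}\chi.
\]
By Lemma~\ref{lem:A1},
\begin{equation}\label{eq:xichi}
\langle\xi\rangle_{p,R}\lesssim t,\qquad\langle\xi^{1/2}\rangle_{p,R}\lesssim1,\qquad\langle\chi\rangle_{p_1',R}\lesssim t.
\end{equation}

The exponentials at $x$ and at $y$ commute, so $L_j(x)L_j(y)^{-1}$ involves $\varphi$ and $\psi$ only through their differences. By \eqref{eq:osc}, the entries of $L_1(x)L_1(y)^{-1}$ in cases (I) and (II) are bounded, up to a constant, by those of
\[
\begin{pmatrix}\xi&t^{-1}\xi\chi\\0&\chi\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\xi&t^{-1/2}\xi\chi^{1/2}&t^{-1}\xi\chi\\0&(\xi\chi)^{1/2}&t^{-1/2}\xi^{1/2}\chi\\0&0&\chi\end{pmatrix},
\]
respectively. In both cases $\|L_1(x)L_1(y)^{-1}\|\lesssim\xi+\chi+t^{-1}\xi\chi$. In case (III), the same computation gives
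\[
\|L_1(x)L_1(y)^{-1}\|\lesssim\xi^{1/2}+\chi+t^{-1}\xi^{1/2}\chi,\qquad\|L_2(x)L_2(y)^{-1}\|\lesssim\xi^{1/2}.
\]
Taking the averages in $y$, we find in all three cases that
\[
\prod_{j=1}^m\big\langle\|L_j(x)L_j^{-1}\|\big\rangle_{p_j',R}\lesssim\xi+t\xi^{1/2}.
\]
By \eqref{eq:xichi}, $[\vec W]_{\vec p}\lesssim t$.

\medskip
\emph{Step 3: The test functions.}
Put $q_0=p'$, $q_j=p_j$ for $j\ge1$, and $h_i=\Lambda^{1/q_i}\ind_{B_i}$. Let $f_j=h_jL_j^{-1}e_{l_j}$, where $e_1,e_2,\dots$ is the standard basis. These functions are bounded and compactly supported, and $|W_jf_j|=h_j$. By H\"older's inequality and \eqref{eq:norms}, the number
\[
I=\int h_0(x)\Big\langle\Big(\bigotimes_jL_j(x)\Big)\widetilde T\vec f(x),\,e_1\otimes\dots\otimes e_1\Big\rangle\dd x
\]
satisfies
\begin{equation}\label{eq:Iupper}
|I|\le2N\kappa\,\|\widetilde T\|_{\vec W}.
\end{equation}

The product over $j$ of the $(1,l_j)$ entries of $L_j(y_0)L_j(y_j)^{-1}$ equals $u(y_0)\Gamma(\mb y)/v(y_1)$, where
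\[
\Gamma(\mb y)=\begin{cases}
\psi(y_0)-\psi(y_1)&\text{in case (I)},\\
\psi(y_0)-\psi(y_1)+\frac12(\varphi(y_0)-\varphi(y_1))^2&\text{in case (II)},\\
(\psi(y_0)-\psi(y_1))(\varphi(y_0)-\varphi(y_2))&\text{in case (III)}.
\end{cases}
\]
Since the sets $B_i$ are separated, the kernel representation gives
\[
I=\int K(\mb y)\Gamma(\mb y)\prod_{i=0}^m\big(\Lambda^{\theta_i}\ind_{B_i}\big)(y_i)\dd\mb y.
\]
Here $\theta_0=1-\varepsilon_0/p$, $\theta_1=1-\varepsilon_1/p_1'$, and $\theta_i=1/p_i$ for $i\ge2$. Note that $\sum_{i=0}^m\theta_i=1+\gamma$.

We split this integral over the sets $\Omega_Q$. If $Q$ has generation at least $N$, then $\Gamma=0$ on $\Omega_Q$. For $Q\in\mc T_k$ with $k<N$, let $\pi_Q$ be the probability measure on $Q^{m+1}$ with density proportional to $\prod_i(\Lambda^{\theta_i}\ind_{B_i})(y_i)$. By \eqref{eq:mass},
\begin{equation}\label{eq:Isum}
I=\frac{\kappa^{m+1}}t\sum_{k<N}\prod_{i=0}^mZ_k(\theta_i)\sum_{Q\in\mc T_k}|Q|\Lambda_Q\,\mc E_Q,
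\end{equation}
where
\[
\mc E_Q=\int_{\Omega_Q}\big(|Q|^mK\big)\big(t\Lambda_Q^\gamma\Gamma\big)\dd\pi_Q.
\]
By \eqref{eq:size} and \eqref{eq:osc}, both factors in this integrand are $O(1)$.

\medskip
\emph{Step 4: The contribution of one cube.}
For $i,i'\in\{0,1\}$, let
\[
\Pi_{ii'}=Q^i\times Q^{i'}\times B_{Q,2}\times\dots\times B_{Q,m}.
\]
These four sets have the same $\pi_Q$-measure. By \eqref{eq:Z} and \eqref{eq:Zlarge}, the complement of their union has $\pi_Q$-measure at most
\[
\varrho:=\frac{2\lambda}t+\sum_{i\ge2}\lambda^{-1/p_i'}.
\]
By \eqref{eq:jump}, on $\Pi_{ii'}$ we have
\[
t\Lambda_Q^\gamma\Gamma=\zeta_Qg_{ii'}+O(\lambda^{-s_0}),
\]
where
\[
g_{00}=g_{11}=0,\qquad g_{01}=1,\qquad
g_{10}=\begin{cases}-1&\text{in case (I)},\\0&\text{in cases (II) and (III)}.\end{cases}
\]

The sets $\Pi_{01}$ and $\Pi_{10}$ lie in $\Omega_Q$ up to $\pi_Q$-null sets. Let $z_0$ and $z_1$ be the centers of $Q^0$ and $Q^1$. On these two sets, replace $y_0$ and $y_1$ by the centers of the children containing them. For small $\delta$, this changes $|Q|^mK$ by $O(\omega(C\delta))$. In all three cases,
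\[
K(z_0,z_1,\cdot)+g_{10}K(z_1,z_0,\cdot)=K^\sharp(z_0,z_1,\cdot).
\]
Consequently,
\[
\mc E_Q=\tfrac14\zeta_Q|Q|^m\big\langle K^\sharp(z_0,z_1,\cdot)\big\rangle_{B_{Q,2}\times\dots\times B_{Q,m}}+O\big(\varrho+\lambda^{-s_0}+\omega(C\delta)\big),
\]
with no average when $m=1$. By \eqref{eq:config}, the first term has real part at least $c_0/4$. Fix $\delta$ small, and then take $t$ large in terms of $\delta$. We obtain $\re\mc E_Q\ge c_0/8$ for every $Q$ of generation less than $N$.

Inserting this in \eqref{eq:Isum}, and using \eqref{eq:generation}, \eqref{eq:Zlarge}, and $Z_k\ge1$, we get
\[
\re I\gtrsim\frac N{t\,\varepsilon_0\varepsilon_1}=Nt^{p+p_1'-1}.
\]
Together with \eqref{eq:Iupper}, this proves the theorem.
\end{proof}

\begin{example}\label{ex:riesz}
The multilinear Riesz transform (see \cite{GT02} and \cite[Section~6]{KN24}) has the kernel
\[
K(x,\vec y)=\frac{\sum_{i=1}^m(x^1-y_i^1)}{\big(\sum_{i=1}^m|x-y_i|\big)^{md+1}},
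\]
where the superscript denotes the first coordinate. Let $z$ be the center of a cube $Q$, and let $r=\ell(Q)/4$. At the point $y_0=z+re_1$, $y_1=\dots=y_m=z$, we have
\[
K=(mr)^{-md},\qquad K_j^-=(mr)^{-md}+r^{-md}.
\]
Thus $K$ and all the kernels $K_j^-$ are non-degenerate.
\end{example}

\section{Proofs of the main results}\label{sec:proofs}

Identity weights have characteristic $1$, and the operators considered are nonzero. So it suffices to prove the lower bounds for large $t$, and under the constraint $[\vec W]_{\vec p}\lesssim t$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The upper bound follows from \eqref{eq:positive} and Theorem~\ref{thm:max}. The lower bound is Corollary~\ref{cor:scalar}(a), applied with the Riesz transform and an index $j$ such that $p_j'=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The bound for $A^{\mc K}_{\mc S}$ follows from \eqref{eq:positive} and Theorem~\ref{thm:sparse}. Compactly supported functions in $L^{p_j}_{W_j}$ are integrable. So Theorem~\ref{thm:cbd} bounds $\|\ind_{Q_0}\widetilde T\vec f\|_{L^p_{\mb W}}$ uniformly over all cubes $Q_0$ containing the supports. Letting $Q_0$ increase to $\R^d$ gives the bound for $\widetilde T$.
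\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The upper bound is Theorem~\ref{thm:B}. Corollary~\ref{cor:scalar}(a) gives the lower bound $t^\alpha$, which is $t^\beta$ if $p\le1$.

Let $p>1$. Corollary~\ref{cor:scalar}(b) gives $t^p$. It remains to obtain $t^{p+p_j'-1}$ for each $j$ with $n_j\ge2$, and we relabel so that $j=1$. If $n_1\ge3$, use case (II) of Theorem~\ref{thm:matrix}. If $n_1=2$ and another $n_i$ is at least $2$, relabel so that $i=2$ and use case (III). Otherwise $n=2$, and case (I) applies by hypothesis.

Example~\ref{ex:riesz} verifies the hypotheses for the Riesz transform. Finally, by Theorem~\ref{thm:cbd}, its norm is at most $C_T\sup_{\mc S}\|A^{\mc K}_{\mc S}\|_{\vec W}$, where $\mc S$ ranges over the $\frac1{2\cdot3^d}$-sparse families. Hence $\beta$ is also optimal for sparse operators.
\end{proof}

\end{document}
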